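# Inducibility profiles of cliques with a matching removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $H$, let $I_H(x)$ be the largest induced density of $H$ in large graphs of edge density $x$. We determine $I_H(x)$ for every $x$ when $H$ is $K_t$ minus a matching of size $m\ge1$ and $t$ is large in terms of $m$. We also find all extremal graphons: each is either the complete multipartite graphon of the clique density theorem or a Turán graphon with isolated vertices. It follows that $I_{K_t^-}$ has exactly $\lfloor (t-1)/2\rfloor$ local maxima for large $t$. In addition, we show that it has a non-global local maximum for every $t\ge5$.

## 1 Introduction

Let $p(H,G)$ be the proportion of the $|V(H)|$-subsets of $V(G)$ that induce $H$. The *inducibility profile* $I_H(x)$ is the largest limit of $p(H,G_n)$ over sequences of graphs whose orders tend to infinity and whose edge densities tend to $x$. Its maximum is the inducibility of Pippenger and Golumbic [10].

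The study of these profiles was begun by Liu, Mubayi and Reiher [7]. They pointed out that no profile was known for a graph on at least four vertices other than a clique or an independent set. For $K_t^-$, the clique with one edge deleted, they found the inducibility and a piecewise linear upper bound on the profile.

Balogh, Lidický and Luo [3] discovered that a profile can have more than one local maximum. Their examples are $K_{2,2,1}$ and $K_t^-$ for $t\in\{5,8,\dots,74\}$, and they left $t=77$ undecided. They conjectured a formula for $I_{K_{2,2,1}}$, and they conjectured that complete multipartite graphs can have arbitrarily many local maxima. They also observed that new ideas seem necessary to show that the extremal graphs are complete multipartite.

All of these examples are cliques with a matching removed. Let $H_{t,m}$ be $K_t$ minus a matching of size $m\geq 1$, and put $s=t-2m$. This is a Turán graph, and the inducibility of Turán graphs is treated by Liu, Ma and Zhu [6]. We determine the whole profile of $H_{t,m}$ for every fixed $m$ and all large $t$.

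Put $x_k=1-1/k$. For $x\in[x_k,x_{k+1}]$, let $L_x$ be the complete multipartite graphon of edge density $x$ with $k$ parts of equal size $a$ and one part of size $\zeta a$, where $0\le\zeta\le1$. These graphons minimize clique densities, by theorems of Razborov [11], Nikiforov [9] and Reiher [12]. Writing $\Lambda(x)=p(H_{t,m},L_x)$ and $(k)_r=k(k-1)\cdots(k-r+1)$, we have
$$
x=\frac{k(k-1+2\zeta)}{(k+\zeta)^2},\qquad
\Lambda(x)=\frac{t!\,(k)_{t-m-1}}{2^m m!\,s!}\cdot\frac{k-t+m+1+s\zeta+m\zeta^2}{(k+\zeta)^t}. \tag{1}
$$
Let $L_1$ be the complete graphon. For $y\ge x$, let $L_{x,y}$ consist of a copy of $L_y$ on a set of measure $\sqrt{x/y}$, with all other vertices isolated. Its edge density is $x$.

**Theorem 1.** *For every $m\ge1$ there is $t_0$ such that, for all $t\ge t_0$ and all $x\in(0,1)$,*
$$
I_{H_{t,m}}(x)=\max\Big\{\Lambda(x),\ \max_{k:\,x_k\ge x}\,(x/x_k)^{t/2}\Lambda(x_k)\Big\}.
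$$
*Every graphon of edge density $x$ that attains this value is isomorphic to $L_x$ or to some $L_{x,x_k}$.*

The case $m=1$ gives all local maxima of $I_{K_t^-}$. In particular, their number is unbounded, as predicted in [3].

**Corollary 2.** *For all large $t$, the local maxima of $I_{K_t^-}$ are exactly the points $x_k$ with $t(t-2)<2k<t(t-1)$. There are $\lfloor (t-1)/2\rfloor$ of them.*

For $m=1$, part of the profile can be found for every $t$ from a recent theorem of Blekherman and Raymond [4]. This settles the case $t=77$.

**Theorem 3.** *Let $t\ge4$, and let $\ell$ be the least integer greater than $t(t-1)(t-2)/(2t-3)$. Then $I_{K_t^-}=\Lambda$ on $[x_\ell-\varepsilon,1)$ for some $\varepsilon>0$. For every $t\ge5$, the profile has a strict non-global local maximum at $x_k$ with $k=\binom t2-1$.*

**Remark.** We do not compute $t_0$. For $(t,m)=(5,2)$, the formula in Theorem 1 is the one conjectured for $K_{2,2,1}$ in [3], and we do not prove that case.

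The proof of Theorem 1 first shows that a non-isolated vertex of an extremal graphon has few non-neighbors. In that range the density of $H_{t,m}$ is governed by three-vertex statistics, and Razborov's theorem forces the graphon to be nearly complete multipartite. The optimality conditions then make it exactly so. Such conditions were used for cliques in [9, 11, 12].

Section 2 collects the tools. Theorem 1 is proved in Section 3, and Corollary 2 and Theorem 3 in Section 4.

## 2 Preliminaries

Fix $m$, assume $s\ge3$, and put $H=H_{t,m}$. By compactness [8], $I_H(x)$ is the maximum of $p(H,W)$ over graphons $W$ of edge density $x$. We call a maximizer *extremal*. Null sets of vertices and of pairs are ignored.

For a graphon $W$, put $U=1-W$, $U_u=U(u,\cdot)$ and $W_u=W(u,\cdot)$. The *non-degree* of $u$ is $\delta(u)=\int U_u$. Let
$$
\nu=1-x,\quad \mu=\frac{t^2\nu}2,\quad S=\int\delta^2,\quad V=S-\nu^2,\quad P=S-T,
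$$
where $T$ is the triangle density of $U$. Thus $V$ is the variance of $\delta$. The quantity $P\ge0$ measures triples spanning exactly one edge, and it vanishes on complete multipartite graphons.

We use three known results.

* **Symmetrization** (Schelp and Thomason [13]). Consider a linear combination of the numbers of induced copies of complete multipartite graphs, in which only cliques may have negative coefficients. Among $n$-vertex graphs it is maximized by a complete multipartite graph.
* **Triangle density** (Razborov [11]). The graphon $L_x$ minimizes the triangle density at edge density $x$. This density equals $1-3\nu+2S+P$, so
$$2S(W)+P(W)\ge 2S(L_x).\tag{2}$$
* **Poisson approximation** ([2, Theorem 1]). Let $X=\sum I_\alpha$ be a sum of indicators, with $I_\alpha$ independent of $(I_\beta)_{\beta\notin B_\alpha}$ and $\alpha\in B_\alpha$. Then
$$|\mathbb P(X=0)-e^{-\mathbb EX}|\le\sum_\alpha\sum_{\beta\in B_\alpha}\mathbb EI_\alpha\,\mathbb EI_\beta+\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\mathbb E(I_\alpha I_\beta).$$

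Sample $j$ ordered *pairs* of points and $n$ further *singles*, and join the points at random according to $W$. For a function $g$ with values in $[0,1]$, keep each point $w$ with probability $g(w)$. Let $F_{j,n}[g]$ be the probability that all points are kept and the non-edges are exactly the $j$ pairs. Put $F_{j,n}=F_{j,n}[1]$ and $f=F_{m,s}$, so that $p(H,W)=t!f/(2^mm!s!)$. Clearly
$$F_{j,n}[g]\le\nu F_{j-1,n}[g].\tag{3}$$
We often condition on the pairs being non-edges. Each point of a pair then has density $\delta/\nu$, and $F_{j,n}/\nu^j$ is the probability that there is no further non-edge.

**Lemma 4.** *Let $t\to\infty$ with $\mu=O(1)$, and let $j\le m$ and $n=t-O(1)$. Then $F_{0,n}=e^{-\mu}+O(t\nu+t^3S)$. If $\delta\le D$ everywhere, then*
$$F_{j,n}=\nu^j\big(e^{-\mu}+O(tD+D^2/\nu)\big).$$

*Proof.* Apply Poisson approximation to the number of non-edges among the singles. The error is $O(t^3\nu^2+t^3S)=O(t^3S)$, which is $O(tD)$ if $\delta\le D$. Conditionally, a non-edge between a pair and a single has probability $O(tD)$, and one between two pairs has probability $O(D^2/\nu)$. ∎

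The parts of $L_x$ have size at most $2\nu$. Hence, for $\mu=O(1)$,
$$f(L_x)=\nu^m\big(e^{-\mu}+O(t\nu)\big).\tag{4}$$

A *test vertex* is a measurable function $\xi$ with values in $[0,1]$. We view it as a new vertex that is non-adjacent to $w$ with probability $\xi(w)$. Write $|\xi|=\int\xi$, and identify a vertex $u$ with $U_u$. The labelled copies of $H$ through $\xi$ are counted by
$$
\varphi(\xi)=sF_{m,s-1}[1-\xi]+2m\int\xi(w)F_{m-1,s}[(1-\xi)W_w]\,dw .
$$
Let $\sigma(\xi,\xi')$ count the labelled copies in which $\xi,\xi'$ play two non-adjacent vertices of $H$, and $\tau(\xi,\xi')$ those in which they play two adjacent vertices. In both cases no condition is put on the pair $\xi\xi'$ itself. With $g=(1-\xi)(1-\xi')$,
$$
\begin{aligned}
\sigma&=2mF_{m-1,s}[g],\\
\tau&=s(s-1)F_{m,s-2}[g]+2ms\int(\xi+\xi'-2\xi\xi')(w)F_{m-1,s-1}[gW_w]\,dw+\tau_2,
\end{aligned}\tag{5}
$$
where $0\le\tau_2\le4m^2\nu^{m-2}|\xi||\xi'|$. We have $\int\varphi(u)\,du=tf$. Varying $W$ and $\xi$ respectively gives
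$$
df=\tfrac12\iint(\tau-\sigma)\,dW,\qquad d\varphi(\xi)=-\int(\tau-\sigma)(\xi,v)\,d\xi(v),\tag{6}
$$
where $dW$ and $d\xi$ denote the perturbations.

**Lemma 5.** *If $W$ is extremal and $0<x<1$, there is a real $\lambda$ with the following properties.*

*(a) $\tau-\sigma\ge\lambda$ wherever $W>0$, and $\tau-\sigma\le\lambda$ wherever $W<1$.*

*(b) $\varphi(\xi)+\lambda|\xi|\le tf+\lambda\nu$ for every test vertex, with equality for the vertices of $W$.*

*(c) If $\delta$ is not constant, then $\iint\big(\sigma+W(\tau-\sigma-\lambda)\big)w(u)w(v)\le0$ for every bounded $w$ with $\int w=\int\delta w=0$.*

*Proof.* Replacing $W$ by a graphon $W+\varepsilon E$ changes $(x,f)$ at the rate $(\iint E,\frac12\iint(\tau-\sigma)E)$. Adding measure $\varepsilon$ of copies of $\xi$ and renormalizing changes it at the rate $(2(\nu-|\xi|),\varphi(\xi)-tf)$. These operations can be combined, and their rates add, so the rates generate a convex cone.

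The cone contains vectors with positive and with negative first coordinate. It contains no $(0,c)$ with $c>0$, since we could then correct the edge density with those two vectors and improve $W$. Hence it lies below a line through the origin of some slope $\lambda/2$. This gives (a) and the inequality in (b). Equality in (b) follows by averaging over the vertices.

For (c), multiply the measure by $1+\varepsilon w+\varepsilon^2\beta(\delta-\nu)$, with $\beta=O(1)$ chosen to preserve $x$. By (b), the terms of $f-\lambda x/2$ that are linear in the change of measure vanish. So $f$ changes by $\varepsilon^2/2$ times the integral in (c), up to $o(\varepsilon^2)$. ∎

## 3 Proof of Theorem 1

The main work is the following statement.

**Proposition 6.** *If $t$ is large and $0<x<1$, every extremal graphon without isolated vertices is isomorphic to $L_x$.*

*Proof of Theorem 1 from Proposition 6.* Let $W$ be extremal, so $p(H,W)>0$. Deleting its isolated vertices leaves a graphon $W^\circ$ of some edge density $y\in[x,1)$, with $p(H,W)=(x/y)^{t/2}p(H,W^\circ)$. The graphon $W^\circ$ is extremal, since otherwise $W$ could be improved. Thus $W=L_{x,y}$, and $y$ maximizes $\Lambda(y)/y^{t/2}$ on $[x,1)$.

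On an interval $(x_k,x_{k+1})$ where $\Lambda>0$, differentiating (1) shows that the derivative of $\Lambda(y)/y^{t/2}$ has the sign of
$$t(t-m-2)+2m-2mk+m(t-4)\zeta.\tag{7}$$
This increases with $\zeta$, so there is no local maximum inside the interval. Hence $y=x$ or $y=x_k$ for some $k$. ∎

Suppose that Proposition 6 fails for infinitely many $t$, and let $W=W_t$ be counterexamples. All asymptotics refer to $t\to\infty$ with $m$ fixed, and we pass to subsequences freely. Error terms are uniform over vertices and parts. We may assume that $\mu\to\mu_0\in[0,\infty]$. Let $\delta_{\max}$ be the essential supremum of $\delta$.

### 3.1 Non-degrees are small

**Lemma 7.** *We have $\mu_0\le m$ and $\delta_{\max}=o(t\nu)$.*

*Proof.* **Step 1: if $\mu_0>0$, then $\delta_{\max}=O(1/t)$ and $\mu_0<\infty$.**

Choose $q=\lceil Ct^2\rceil$ with a constant $C$ so large that $x_q\ge x$. Comparison with $L_{x,x_q}$ and (4) give $p(H,W)\ge cx^{t/2}$ for a constant $c>0$.

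Lemma 5(b) with $\xi\equiv1$ gives $\lambda x\le tf$. So a vertex $u$ with $\delta=\delta(u)\ge\nu$ satisfies
$$\varphi(u)=tf-\lambda(\delta-\nu)\ge tf(1-\delta)/x.$$
The probability that $u$ and $t-1$ random points span $H$ is $p(H,W)\varphi(u)/(tf)$. This event requires that $u$ have at most one non-neighbor among those points. Therefore
$$(1+t\delta)(1-\delta)^{t-2}\ge cx^{t/2-1}(1-\delta)\ge c(1-\delta)^{t/2}.$$
As $u$ is not isolated, $\delta<1$, and hence $t\delta=O(1)$.

It follows that $\nu=O(1/t)$, so $p(H,W)$ is bounded away from zero. The number $X$ of non-edges among $t$ random points has mean $(1+o(1))\mu$ and variance $O(\mu+t^3S)=O(\mu)$. If $\mu\to\infty$, then $p(H,W)\le\mathbb P(X=m)\to0$ by Chebyshev's inequality, a contradiction.

**Step 2: if $\mu_0>0$, then $\mu_0\le m$ and $t^3S\to0$.**

Put $\mu_1=\min\{\mu_0,m\}$, $j=\lceil\mu_1\rceil$ and $g(y)=y^je^{-y}/j!$. Compare $W$ with $L_{x,x'}$, where $t^2(1-x')/2=\min\{\mu,m\}$. By (4),
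$$f\ge(1-o(1))(2\mu_1/t^2)^me^{-\mu_1}.$$
Either $j=m$ or $\mu_1=\mu_0$, so (3) gives
$$\pi:=(t^2/2)^jF_{j,s}/j!\ \ge\ g(\mu_1)-o(1).$$

Let $\kappa=g'(\mu_1)\ge0$, and note that $\kappa\mu_0=\kappa\mu_1$. The function $g$ is convex on $[0,j-\sqrt j]$, strictly concave on $[j-\sqrt j,j]$, and decreasing afterwards. Its tangent at $\mu_1\in(j-1,j]$ passes strictly above the origin. Hence $g(y)-\kappa y$ has a unique maximum on $[0,\infty)$, at $\mu_1$, and stays away from that value outside any neighborhood of $\mu_1$.

Fix $\beta\in(0,1)$ and a real $\eta$. Let $n=\lfloor\beta t\rfloor$ and consider the graphon parameter
$$\Phi=\pi-\kappa\mu+\eta F_{0,n}.$$
By symmetrization, its supremum is approached by complete multipartite graphons with finitely many parts. As in the balanced reduction of [3], the parts may be taken equal. Indeed, among graphons with at most $N$ parts choose a maximizer with the fewest parts. If two part sizes vary with a fixed sum, then $\Phi$ is a convex polynomial of degree at most two in their product. Two unequal parts could therefore be merged without loss.

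For $q$ equal parts put $y=t^2/(2q)$. Then $\mu=y$ and $F_{j,s}=(q)_{j+s}/q^{2j+s}$, so uniformly in $q$,
$$\Phi=g(y)-\kappa y+\eta e^{-\beta^2y}+o(1).$$
Consequently $W$ satisfies
$$
\eta F_{0,n}\le\sup_{y\ge0}\big(g(y)-\kappa y+\eta e^{-\beta^2y}\big)-\big(g(\mu_1)-\kappa\mu_1\big)+o(1).
$$
As $\eta\to0$, the part of the right side that is independent of $t$ equals $\eta e^{-\beta^2\mu_1}+o(\eta)$. Using both signs of $\eta$, we get $F_{0,n}\to e^{-\beta^2\mu_1}$.

Since $\nu=O(t^{-2})$ and $\delta_{\max}=O(1/t)$, a fixed graph with $v$ vertices, none isolated, has homomorphism density $O(t^{-v})$ in $U$. The Bonferroni inequalities, taken up to four non-edges, give
$$F_{0,n}=1-\binom n2\nu+\binom n3(3S-T)+O(\beta^4).$$
Let $\Delta$ be a subsequential limit of the bounded sequence $t^3(3S-T)$. For all $\beta\in(0,1)$ we then have
$$e^{-\beta^2\mu_1}=1-\beta^2\mu_0+\beta^3\Delta/6+O(\beta^4).$$
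Thus $\mu_0=\mu_1$ and $\Delta=0$. As $T\le S$, this proves Step 2.

**Step 3: a bound for a single vertex.**

We now know that $\mu_0\le m$, and (4) gives $f\ge\nu^me^{-\mu}(1-O(t\nu))$. Let $t\nu\le\varepsilon=o(1)$, and suppose that $S\le\varepsilon\nu$. Let $u$ be a vertex with $\delta=\delta(u)\ge\eta t\nu$, for a constant $\eta>0$, and suppose that
$$F_{0,n}[W_u]\le(1-\delta)^n(e^{-\mu}+\varepsilon)\qquad\text{for }n\in\{s-1,s\}.\tag{8}$$
We claim that $t\delta=O(\varepsilon)$.

Put $M=s+2m\delta/\nu$. By (3) and (8),
$$\varphi(u)\le(1+O(\varepsilon))f(1-\delta)^{s-1}M.$$
For a lower bound, integrate Lemma 5(a) against $W$ to get
$$-\lambda x\ge2mF_{m-1,s+2}-t(t-1)f.$$
A new single is non-adjacent to a given single with probability $\nu$, and to a given point of a pair with conditional probability $S/\nu$. The union bound and (3) therefore give
$$F_{m-1,s+2}\ge F_{m-1,s}-O(\varepsilon\nu^{m-1})\ge(1-O(\varepsilon))f/\nu.$$
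Since $x\ge1-1/t$, we obtain $-\lambda\ge f\big((1-O(\varepsilon))2m/\nu-t^2\big)$. Hence
$$\varphi(u)=tf-\lambda(\delta-\nu)\ge f\big((1-O(\varepsilon))M-t^2\delta\big).$$
Put $h=t\delta$ and $Y=m/\mu$, so that $M=s+tYh$. The two bounds on $\varphi(u)$ yield
$$1-e^{-(1-o(1))h}\le(1+o(1))\frac h{1+Yh}+O(\varepsilon).\tag{9}$$
Here $Y\ge1-o(1)$ and $Yh\ge2m\eta$.

If $h\to\infty$, then $\mu_0=0$ by Step 1, so $Y\to\infty$ and (9) fails. If $h\to h_0\in(0,\infty)$, then (9) contradicts $e^{h_0}>1+h_0$. So $h\to0$, and now $Yh\ge2m\eta$ turns (9) into $h=O(\varepsilon)$.

**Step 4: conclusion.**

Suppose first that $\mu_0=0$. Keeping just one adjacency between a pair and a single gives $f\le\nu^{m-1}(\nu-S)$. Thus $S=O(\mu\nu)$. For $\varepsilon=C\mu$ with $C$ large, (8) is trivial. Step 3 gives $\delta_{\max}=O(t\nu)$, and so $t^3S=O(\mu^2)$. Together with Steps 1 and 2, this shows that in all cases
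$$\delta_{\max}=O(t\nu),\qquad t^3S=o(\mu).$$

For any vertex $u$, the Cauchy–Schwarz inequality gives $\int U_u\delta\le\sqrt{\delta_{\max}S}=o(\nu)$. So the graphon induced on the neighborhood of $u$ has non-edge density $(1+o(1))\nu$. Applying Lemma 4 to it gives (8) with $\varepsilon=o(\mu)$. We may also assume $\varepsilon\ge\max\{t\nu,S/\nu\}$, since both terms are $O(t\nu)=o(\mu)$.

By Step 3, a vertex with $\delta\ge\eta t\nu$ would have $t\delta=o(\mu)$, that is, $\delta=o(t\nu)$. So no such vertex exists for large $t$, whatever the constant $\eta>0$. ∎

### 3.2 A local expansion

Put $b=2-\mu_0/m\in[1,2]$ and $B=2mt/\nu$. Then $t^3=(2-b+o(1))B$. For test vertices define
$$\Theta(\xi,\xi')=b(|\xi|+|\xi'|)-(b+1)\int\xi\xi'\ \ge0.$$

**Lemma 8.** *Consider any graphon with non-edge density $\nu$ and all non-degrees at most $D=o(t\nu)$. For $j\le m$, $n=t-O(1)$ and $|g|=O(D)$,*
$$F_{j,n}[1-g]=F_{j,n}-\nu^je^{-\mu}\big(t|g|+o(tD)\big).\tag{10}$$
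*Moreover, there are $\alpha,\alpha'$ depending only on the graphon such that, for $|\xi|,|\xi'|=O(D)$,*
$$
\frac{\tau-\sigma}f=\alpha+B\big(\Theta+o(D)\big),\qquad
\frac\sigma f=\alpha'-B\Big(|\xi|+|\xi'|-\int\xi\xi'+o(D)\Big).\tag{11}
$$

*Proof.* We have $tD=o(1)$ and $D^2/\nu=o(tD)$. So $F_{j,n}=\nu^j(e^{-\mu}+o(1))$ by Lemma 4.

Condition on the pairs being non-edges, and mark each point $w$ with probability $g(w)$. Then $(F_{j,n}-F_{j,n}[1-g])/\nu^j$ is the probability that some point is marked and there is no further non-edge. A point of a pair is marked with probability $O(D^2/\nu)$, and two singles are marked with probability $O(t^2D^2)$. Both are $o(tD)$. Given the position of one single, there is no further non-edge with probability $F_{j,n-1}/\nu^j-O(tD)=e^{-\mu}+o(1)$. Summing over the singles proves (10).

Apply (10) to (5) with $g=\xi+\xi'-\xi\xi'$, and divide by $f$. Up to constants and errors $o(BD)$:

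* $\sigma$ contributes $-B|g|$;
* the first term of $\tau$ contributes $-t^3|g|$, that is, $-(2-b)B|g|$;
* the second term of $\tau$ contributes $B\int(\xi+\xi'-2\xi\xi')$.

Finally, $\tau_2/f=O(D^2/\nu^2)=o(BD)$. This gives (11). ∎

Apply the lemma to $W$ with $D=\delta_{\max}$, and define $\theta$ by $\lambda=f(\alpha+B\theta)$. Lemma 5(a) becomes
$$
W(u,v)=1\ \text{ if }\ \Theta(u,v)>\theta+o(D),\qquad W(u,v)=0\ \text{ if }\ \Theta(u,v)<\theta-o(D).\tag{12}
$$
Define the *cost* of a test vertex by
$$K(\xi)=b|\xi|^2+2b\int\xi\delta-(b+1)\iint U(v,w)\xi(v)\xi(w)-2\theta|\xi|.$$
For $|\xi|=O(D)$, integrating (6) along the segment from $0$ to $\xi$ gives
$$\varphi(\xi)+\lambda|\xi|=\varphi(0)-\tfrac12Bf\big(K(\xi)+o(D^2)\big).$$
By Lemma 5(b), every vertex $u$ therefore satisfies
$$K(U_u)\le K(\xi)+o(D^2)\qquad\text{whenever }|\xi|=O(D).\tag{13}$$

**Lemma 9.** *We have $\delta_{\max}=O(\nu)$ and $\theta=O(\nu)$.*

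*Proof.* Averaging (12) over the edges gives $\theta\le O(\nu)+o(D)$. Since $W\not\equiv1$ and $\Theta\ge0$, it also gives $\theta\ge-o(D)$.

We have $\iint U\xi\xi\le\int\xi\delta$ and $b+1\le2b$, so $K(U_u)\ge b\delta(u)^2-2\theta\delta(u)$. Take $u$ with $\delta(u)\ge D/2$, and use (13) with $\xi=0$. This gives $D\le O(\nu)+o(D)$. ∎

### 3.3 Approximate structure

Define
$$\Psi=bS-\frac{b+1}3T=\frac{2b-1}3\Big(S+\frac P2\Big)+\frac P2 .$$
The first expression gives $d\Psi=\iint\Theta\,dU$. The second, with (2) and $V(L_x)=O(\nu^3)$, gives
$$\Psi(W)-\Psi(L_x)\ge\frac P2,\qquad \Psi(W)-\Psi(L_x)\ge\frac{V+P}3-O(\nu^3).\tag{14}$$

We first treat complete multipartite graphons, by varying three parts at a time.

**Lemma 10.** *Let $W'$ be a complete multipartite graphon of edge density $x$ with finitely many parts, each of size $O(\nu)$. If $W'$ is not $L_x$, then it is not extremal. Moreover, for fixed $\varepsilon>0$ and large $t$,*
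$$\log f(W')-\log f(L_x)\le-(1-\varepsilon)\frac B2\big(\Psi(W')-\Psi(L_x)\big).$$

*Proof.* If $W'$ is not $L_x$, it has parts of sizes $a_1>a_2\ge a_3>0$. Let $e_1,e_2,e_3$ be their elementary symmetric polynomials. We can decrease $e_3$ slightly while fixing $e_1$ and $e_2$. This raises the cubic $\prod_i(X-a_i)$ by a constant, so its roots stay real and positive and the largest root decreases. The edge density is unchanged, and $\partial\Psi/\partial e_3=2b-1$.

The number $f$ is $m!\,s!$ times the coefficient of $X^sY^m$ in $\prod(1+a_iX+a_i^2Y)$, taken over all parts. The derivative of the three chosen factors with respect to $e_3$ is
$$X^3-3XY-2e_1Y^2+e_1X^2Y+e_2XY^2+2e_3Y^3 .$$
Apply (10) with $g$ the indicator of the three parts. It shows that a monomial $X^iY^j$ contributes $(1+o(1))t^i(m)_j\nu^{-j}f$. Since $t^2=O(1/\nu)$,
$$\frac{\partial\log f}{\partial e_3}=(1+o(1))t^3-(3+o(1))\frac{mt}\nu+O\Big(\frac1\nu\Big)=-\frac B2\big(2b-1+o(1)\big).$$
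Decreasing $e_3$ therefore strictly increases both $f$ and $\log f+(1-\varepsilon)B\Psi/2$. This proves the first assertion.

For the second, maximize the latter function over the complete multipartite graphons of edge density $x$ that have no more parts and no larger parts than $W'$. This family is compact, and only $L_x$ can be the maximizer. ∎

The next lemma uses Broder's min-wise hashing [5], in the spirit of the pivot clustering of Ailon, Charikar and Newman [1].

**Lemma 11.** *For $0<\gamma\le1/2$ there is a complete multipartite graphon $W'$ with finitely many parts, each of size $O(\nu)$, such that*
$$\|W-W'\|_1=O\Big(\frac P{\gamma\nu}+\frac{\gamma V}\nu+\nu^3\Big).$$

*Proof.* Put $c(u,v)=\int U_uU_v$ and $d(u,v)=\int(U_u+U_v-2U_uU_v)$. Then $\iint Wc=P$ and $\iint Ud=2P$. Let $N_u=\{w:U(u,w)>1/2\}$ and $\rho(u)=\|U_u-\mathbf 1_{N_u}\|_1$. Comparing integrands gives
$$\rho(u)\le d(u,v),\qquad|N_u\triangle N_v|\le2d(u,v),\qquad|N_u\cap N_v|\le4c(u,v).$$
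In particular, $\int\delta\rho\le2P$.

Call $u$ *bad* if $|N_u|<\gamma\nu/2$, and *good* otherwise. If $u$ is bad and $\delta(u)\ge\gamma\nu$, then $\delta\le2\rho\le2\delta\rho/(\gamma\nu)$ at $u$. If $\delta(u)<\gamma\nu$, then $\delta\le4\gamma(\delta-\nu)^2/\nu$ at $u$. Hence the integral of $\delta$ over the bad vertices is at most $4P/(\gamma\nu)+4\gamma V/\nu$.

Choose independent uniform points $w_1,w_2,\dots$. Put a good vertex $u$ into part $i$, where $i$ is least with $w_i\in N_u$. This part lies in $N_{w_i}$, so its size is at most $2\delta_{\max}$. Good vertices $u,v$ share a part with probability $J=|N_u\cap N_v|/|N_u\cup N_v|$. The expected error on good pairs is therefore
$$\iint_{\text{good}}\big(U(1-J)+WJ\big)\le\frac2{\gamma\nu}\iint(2Ud+4Wc)=\frac{16P}{\gamma\nu}.$$
Fix an outcome that is at least this good. Finally, divide the bad vertices into finitely many parts of size at most $\nu^3$, and merge a tail of the other parts of total measure at most $\nu^3$. ∎

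**Lemma 12.** *We have $V=O(\nu^3)$ and $P=o(\nu^3)$.*

*Proof.* Put $E=V+P$ and apply Lemma 11 with $\gamma=1/2$. We first adjust $W'$ to have non-edge density exactly $\nu$.

While that density is below $\nu$, the parts larger than $2\nu$ cover less than half of the measure. So we can merge some of the other parts into one of size in $(2\nu,4\nu]$. Repeating this, we reach or overshoot $\nu$ by $O(\nu^2)$. We then split parts until the density equals $\nu$. The resulting graphon satisfies
$$\|W-W'\|_1=O(E/\nu+\nu^2).$$
All non-degrees in $W$ and $W'$ are $O(\nu)$. Hence $V(W')\le2V+O(\nu)\|W-W'\|_1$, and so $|\Psi(W')-\Psi(L_x)|=O(E+\nu^3)$.

Integrate (6) and (11) along the segment from $W'$ to $W$. The term $\alpha$ drops out because the edge density is constant. Thus
$$\log f(W)-\log f(W')=-\frac B2\big(\Psi(W)-\Psi(W')+o(E+\nu^3)\big).$$
Add the inequality of Lemma 10, with $\varepsilon\to0$ slowly, and use $f(W)\ge f(L_x)$. We get
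$$\Psi(W)-\Psi(L_x)\le o(E+\nu^3).$$
The second inequality in (14) gives $E=O(\nu^3)$, and then the first gives $P=o(\nu^3)$. ∎

### 3.4 Exact structure

Apply Lemma 11 again, with $\gamma\to0$ slowly. We obtain $W'$ with $\|W-W'\|_1=o(\nu^2)$ and $V(W')=O(\nu^3)$.

From now on we multiply the measure by $1/\nu$. Then $\delta,\Theta,\theta$ are $O(1)$, the errors in (12) and (13) are $o(1)$, and $\|W-W'\|_1\le\varepsilon^2$ for some $\varepsilon=o(1)$. Let the parts $A_i$ of $W'$ have sizes $a_i$. Then
$$\sum_ia_i(a_i-1)^2=O(1),\tag{15}$$
while $\sum a_i\to\infty$. So at least three parts have size $1+o(1)$. We may assume that $\theta$ converges, and we replace it by its limit. Define $r$ by $\theta=(b-\frac12)(1+r)$.

**The part sizes.** Put $\chi(a)=(2b-1)a^2-2\theta a$. Then
$$\chi(1)=-(2b-1)r,\qquad\chi(a)-\chi(1)=(2b-1)(a-1)(a-r).$$
A part with $a_i\ge\varepsilon$ contains a vertex $u$ with $\|U_u-\mathbf 1_{A_i}\|_1\le\varepsilon$. Such a vertex has cost $\chi(a_i)+o(1)$. By (13), all vertices have the same cost up to $o(1)$, so this cost is $\chi(1)+o(1)$. Therefore every part has size $o(1)$, $1+o(1)$ or $r+o(1)$. Taking $\xi=0$ in (13) gives $r\ge0$, so $\theta\ge b-\frac12\ge\frac12$.

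Let $Z$ be the union of the parts of size $o(1)$. By (15), $|Z|=O(1)$, and so $\int_Z\delta=o(1)$. Hence both the non-edges in $Z^2$ and the pairs in $Z^2$ with $\Theta\ge1/4$ have measure $o(1)$. By (12), every pair is of one of these two kinds. Thus $|Z|=o(1)$.

Call the remaining parts *main*, and let $\ell_i\in\{1,r\}$ be the limiting size of the main part $A_i$.

**Claim.** *If $\delta$ is not constant, then $r\le1$. If moreover $r<1$, then at most one main part has limiting size $r$.*

By (11), the kernel in Lemma 5(c) is a constant plus a positive multiple of
$$\int U_uU_v-\delta(u)-\delta(v)+W(u,v)(\Theta(u,v)-\theta)+o(1).$$
For main parts, its average over $A_i\times A_i$ is $-\ell_i+o(1)$. Its average over $A_i\times A_j$ with $i\ne j$ is $(b-1)(\ell_i+\ell_j)-\theta+o(1)$.

Given three main parts, choose $w=\sum\omega_i\mathbf 1_{A_i}/a_i$ with $\sum\omega_i^2=1$ and $\int w=\int\delta w=0$. If all three have limiting size $1$, Lemma 5(c) gives $\theta\le2b-1$, that is, $r\le1$. Suppose instead that two have limiting size $r<1$ and the third has limiting size $1$. Then the third coefficient is $o(1)$, and Lemma 5(c) gives $\theta\le(2b-1)r$. This says $r\ge1$, a contradiction. The claim follows.

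If $\delta$ is constant, then $\delta\equiv1$ and all main parts have limiting size $1$. In this case apply (13) to the indicator of the union of two main parts. This gives $2\chi(1)+2b\ge\chi(1)$, and so
$$\theta\le2b-\tfrac12.\tag{16}$$

**The vertices.** Fix any vertex $u$. For each main part put $p_i=a_i^{-1}\int_{A_i}U_u$, so that $\sum p_i=O(1)$. Replacing $W$ by $W'$ in the definition of the cost gives
$$K(U_u)=\sum_ip_i\chi(a_i)+\sum_ia_i^2p_i(1-p_i)+b\sum_{i\ne j}a_ia_jp_ip_j+o(1).$$
Let $J$ be a random set containing each index $i$ independently with probability $p_i$. Since $K(U_u)=\chi(1)+o(1)$, we obtain
$$
\sum_i\ell_i^2p_i(1-p_i)+\mathbb E\,G(J)=o(1),\tag{17}
$$
where
$$G(J)=-(2b-1)r(|J|-1)+b\sum_{\substack{i,j\in J\\ i\ne j}}\ell_i\ell_j .$$
If $\delta$ is constant, then $\mathbb E|J|=1+o(1)$, so (17) remains true with $r$ replaced by $1$ in $G$. Make that replacement for the next paragraph.

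If $0<r\le1$, then $\ell_i\ell_j\ge r$ for $i\ne j$ by the Claim. Hence
$$G(J)\ge r(|J|-1)(b|J|-2b+1).$$
This bound is $0$ when $|J|=1$ and is at least $r$ otherwise. If $r=0$, then $G(J)=b|J|(|J|-1)$. In both cases the two terms in (17) are nonnegative, so both are $o(1)$. The first term shows that $J$ equals the fixed set $\{i:p_i>1/2\}$ with probability $1-o(1)$. The second shows that this set is a singleton, or that it is empty and $r=0$.

Thus every vertex $u$ has a *type*: a set $A$ with $\|U_u-\mathbf 1_A\|_1=o(1)$. The set $A$ is a main part, or it is empty. The latter occurs only when $r=0$ and $\delta$ is not constant.

**The pairs.** If $u,v$ have the same type, then $\Theta(u,v)\le b-1+o(1)\le\theta-\frac12+o(1)$. By (12), $W(u,v)=0$.

Suppose that $u,v$ have different types. If $\delta$ is not constant, the Claim gives
$$\Theta(u,v)\ge b(1+r)-o(1)\ge\theta+\tfrac12-o(1).$$
If $\delta$ is constant, then $\Theta(u,v)=2b+o(1)$, and the same lower bound follows from (16). By (12), $W(u,v)=1$.

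So $W$ is complete multipartite, with the finitely many type classes as its parts. In the original measure these parts have size $O(\nu)$ by Lemma 9. Lemma 10 now shows that $W$ is $L_x$. This contradiction proves Proposition 6 and completes the proof of Theorem 1. ∎

## 4 Proofs of Corollary 2 and Theorem 3

In this section $m=1$. For $k\ge t-2$, differentiating (1) on $[x_k,x_{k+1}]$ gives
$$
\frac{d\Lambda}{d\zeta}=\binom t2\frac{(k)_{t-2}(1-\zeta)}{(k+\zeta)^{t+1}}\big((t-2)(t+\zeta)-2k\big).\tag{18}
$$
The last factor increases with $\zeta$, so $\Lambda$ has no local maximum inside such an interval. It increases just to the left of $x_k$ exactly when $2k<t(t-1)$. It decreases just to the right of $x_k$ exactly when $2k>t(t-2)$.

*Proof of Corollary 2.* Let $k_1$ be the largest integer with $2k_1<t(t-2)$. For $m=1$, the expression (7) is at most $t(t-2)-2(k+1)$. So $\Lambda(y)/y^{t/2}$ decreases on $[x_{k_1},1)$, and Theorem 1 gives $I_{K_t^-}=\Lambda$ there.

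By (18), $\Lambda$ is strictly increasing on the part of $[0,x_{k_1+1}]$ where it is positive. Each term $(x/x_k)^{t/2}\Lambda(x_k)$ that is positive also increases with $x$. It follows from Theorem 1 that $I_{K_t^-}$ is strictly increasing on $[0,x_{k_1+1}]$.

The local maxima are therefore the points $x_k$ with $t(t-2)<2k<t(t-1)$. There are $\lfloor(t-1)/2\rfloor$ such integers $k$. ∎

*Proof of Theorem 3.* Let $W$ have edge density $x\in[x_{\ell-1},1)$, so that $F_{0,t-1}(W)>0$. The probability that $t-1$ random points form a clique and a further point misses exactly one of them is $(t-1)f$. Hence
$$(t-1)f\le F_{0,t-1}-F_{0,t},$$
with equality for complete multipartite graphons.

The theorem of Blekherman and Raymond [4, Theorem 1.2 and Section 2], applied to $K_{t-1}$ and $K_t$ and extended to graphons by continuity, states that there is $y\in[x,1]$ with
$$F_{0,t-1}(W)=F_{0,t-1}(L_{x,y}),\qquad F_{0,t}(W)\ge F_{0,t}(L_{x,y}).$$
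It therefore suffices to show that $Q=F_{0,t-1}(L_{x,y})-F_{0,t}(L_{x,y})$ does not increase with $y$.

Let $L_{x,y}$ have $k\ge\ell-1$ parts of size $a$ and one of size $z\le a$. Then
$$x=k(k-1)a^2+2kaz,\qquad F_{0,j}=(k)_ja^j+j(k)_{j-1}a^{j-1}z.$$
As $y$ increases, $a$ decreases. Differentiating with $x$ fixed gives
$$\frac{dQ}{da}=(k)_{t-2}a^{t-3}(a-z)\big(t(t-2)(k-t+2)a-(t-1)(t-3)\big).$$
Since $a^2\ge x/(k(k+1))$ and $k\ge\ell-1$,
$$(k-t+2)a\ge(\ell-t+1)\sqrt{\frac{x}{\ell(\ell-1)}} .$$
At $x=x_\ell$ the right side is $(\ell-t+1)/\ell$. By the choice of $\ell$, this exceeds $(t-1)(t-3)/(t(t-2))$. So $dQ/da\ge0$ for all $x\ge x_\ell-\varepsilon$, for a suitable $\varepsilon>0$. This proves the first assertion.

Now let $t\ge5$ and $k=\binom t2-1$. Then $k\ge\ell$ and $t(t-2)<2k<t(t-1)$, so $x_k$ is a strict local maximum. On $[x_{k-1},x_k]$, the derivative (18) is a positive, strictly decreasing function times $(1-\zeta)\big((t-2)\zeta-(t-4)\big)$. This last expression changes sign once, from negative to positive, and its integral over $[0,1]$ is $(5-t)/3\le0$. Hence $\Lambda(x_{k-1})>\Lambda(x_k)$, and the maximum at $x_k$ is not global. ∎
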